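\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{theorem}

\def\nil{\mathrm{nil}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\del{\partial}
\def\to{\longrightarrow}
\def\ff{\operatorname{frac}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\image{\operatorname{image}}
\def\bsx{{\boldsymbol{x}}}
\def\fraka{\mathfrak{a}}
\def\frakp{\mathfrak{p}}
\def\frakm{\mathfrak{m}}
\def\frakM{\mathfrak{M}}
\def\frakP{\mathfrak{P}}
\def\calS{\mathcal{S}}
\def\FF{\mathbb{F}}

\begin{document}
\title[Separable additive polynomials]{Separable additive polynomials and maps on local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

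\begin{abstract}
Sannai and Singh proved that the module-finite extensions used by Huneke and Lyubeznik to kill local cohomology in prime characteristic can be taken generically Galois, with a solvable Galois group in the case of a Frobenius-nilpotent class. We give a short proof that assumes neither theorem, and show that ``solvable'' can be improved to ``elementary abelian.''
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain of prime characteristic $p$. When $R$ is excellent and local, Hochster and Huneke \cite{HH} showed that its absolute integral closure is a big Cohen-Macaulay algebra. Huneke and Lyubeznik later found a version in which one finite extension suffices:

\begin{theorem}\cite[Theorem~2.1]{HL}
\label{thm:HL}
If $(R,\frakm)$ is local and is a quotient of a Gorenstein ring, then $R$ has a module-finite extension domain $S$ for which the maps $H^i_\frakm(R)\to H^i_\frakm(S)$, $i<\dim R$, all vanish.
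\end{theorem}

Call a module-finite extension domain $S$ of $R$ \emph{generically Galois} if the field extension $\ff(S)/\ff(R)$ is Galois, and write $\Gal(S/R)$ for its group. Our purpose is to give a simple proof of the following result of Sannai and Singh:

\begin{theorem}\cite[Theorem~1.3]{SS}
\label{thm:main}
Let $R$ be a Noetherian domain of prime characteristic.
\begin{enumerate}[\,\rm(1)]
\item For each ideal $\fraka$ and each class $[\eta]\in H^i_\fraka(R)_\nil$ (see Section~\ref{subsec:cech}), there is a module-finite generically Galois extension $S$ such that $\Gal(S/R)$ is solvable and the image of $[\eta]$ in $H^i_\fraka(S)$ is zero.

\item If $(R,\frakm)$ is local and is a quotient of a Gorenstein ring, then there is a module-finite generically Galois extension $S$ for which the maps $H^i_\frakm(R)\to H^i_\frakm(S)$, $i<\dim R$, all vanish.
\end{enumerate}
\end{theorem}

In \cite{SS}, assertion (1) is reduced by induction to a class killed by Frobenius, and is then proved by modifying \v Cech cochains in several stages. For (2), the induction on dimension from \cite{HL} is repeated, Theorem~\ref{thm:HL} is invoked, and (1) is used to dispose of the inseparable part of the resulting extension. Blickle, Schwede, and Tucker \cite[Lemma~3.1]{BST} state a separable form of the equational lemma of \cite{HL}, which they deduce from that lemma together with (1). Quy \cite{Quy} extends Theorem~\ref{thm:HL} to quotients of Cohen-Macaulay rings, and notes that his method applies to (2) as well. Bhatt \cite{Bhatt} replaces the equational lemma by the cohomology of finite flat group schemes, without addressing separability.

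Our observation is that inseparable extensions need never arise. The equational lemma kills a class $[\eta]$ satisfying a monic additive polynomial $g(T)$ by adjoining roots of polynomials $g(T)-a$. But a local cohomology class with support in a nonzero ideal is annihilated by some $c\neq0$, and so
\begin{center}
\emph{$[\eta]$ also satisfies $g(T)+cT$, and one of $g(T)$, $g(T)+cT$ is separable.}
\end{center}
This proves (1) almost at once, and gives (2) directly, with no appeal to (1) or to Theorem~\ref{thm:HL}. A different choice of $g$ makes the group in (1) an elementary abelian $p$-group; see Proposition~\ref{prop:abelian}.

The remaining ingredients are known, and we include their short proofs. Lemma~\ref{lemma:equational} is the argument of \cite[Lemma~2.2]{HL}, keeping track of the field. The use of local duality to reach a Frobenius-stable module of finite length is also from \cite{HL}; we organize it as a Noetherian induction, as is done for trace maps in \cite[Section~3]{BST}. Polynomials $T^p+cT-a$ were used as separable substitutes for $T^p-a$ in \cite{Singh} and \cite{SS}. There they are applied to ring elements and to selected coordinates of a cochain; here we alter the equation of the cohomology class itself.

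Apart from elementary Galois theory, we use only the standard facts recalled in Section~2. In the proof of (1), the Noetherian hypothesis serves only to make $\fraka$ finitely generated.

\section{Preliminary Remarks}

\subsection{\v Cech complexes and additive polynomials}
\label{subsec:cech}
Let $\fraka$ be a nonzero ideal of $R$, with nonzero generators $\bsx=x_1,\dots,x_m$, and let $B$ be a domain containing $R$. The modules $H^i_\fraka(B)$ are the cohomology of the \v Cech complex $C^\bullet(\bsx;B)$, where
\[
C^i(\bsx;B)=\bigoplus_{j_1<\dots<j_i}B_{x_{j_1}\cdots x_{j_i}}
\]
and the differential $\del$ is a signed sum of inclusions. Their formation commutes with directed unions in $B$, and each of their elements is annihilated by a power of $\fraka$. The cochains with all coordinates in $B$ form the subcomplex $C^\bullet(1,\dots,1;B)$, which is exact since it computes local cohomology with support in the unit ideal.

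An \emph{additive polynomial} over $R$ is one of the form
\[
g(T)=r_eT^{p^e}+\dots+r_1T^p+r_0T\,,\qquad r_k\in R\,.
\]
It acts on cochains coordinatewise, and this action commutes with $\del$. The resulting action on $H^i_\fraka(B)$ is $\sum r_kF^k$, where $F$ is the Frobenius action. The classes killed by some power of $F$ form the submodule $H^i_\fraka(B)_\nil$. Note that $g(T)-a$ has derivative $r_0$, so it is separable for every constant $a$ as soon as $r_0\neq0$.

\subsection{Local duality}
\label{subsec:duality}
Let $(A,\frakM)$ be a Gorenstein local ring, and $E$ the injective hull of its residue field. The functor $(-)^\vee=\Hom_A(-,E)$ is exact and faithful, and it preserves finite length. For all integers $j$ and finitely generated $A$-modules $X$, there are natural isomorphisms
\[
H^j_\frakM(X)\ \cong\ \Ext_A^{\dim A-j}(X,A)^\vee\,,
\]
see \cite[11.2.6]{BS}. For each prime $\frakP$ of $A$, the ring $A_\frakP$ is Gorenstein of dimension $\dim A-\dim A/\frakP$.

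\section{Proofs}

Both parts of the theorem rest on the following form of the equational lemma:

\begin{lemma}
\label{lemma:equational}
Let $\fraka$ be a nonzero ideal of $R$, and suppose $[\eta]\in H^i_\fraka(R)$ is killed by a monic additive polynomial $g$ over $R$. Let $L$ be an extension field of $\ff(R)$ containing a root of $g(T)-a$ for each $a\in\ff(R)$, and let $B$ be the integral closure of $R$ in $L$. Then the image of $[\eta]$ in $H^i_\fraka(B)$ is zero.
\end{lemma}

\begin{proof}
Represent the class by a cycle $\eta$, and write $g(\eta)=\del(\alpha)$ with $\alpha$ in $C^{i-1}(\bsx;R)$. If $a\in R_x$ is a coordinate of $\alpha$, then a root of $g(T)-a$ in $L$ is integral over $R_x$, and so lies in $B_x$. Hence $\alpha=g(\beta)$ for some $\beta$ in $C^{i-1}(\bsx;B)$, and
\[
g\big(\eta-\del(\beta)\big)\ =\ g(\eta)-\del(\alpha)\ =\ 0\,.
\]
The coordinates of $\eta-\del(\beta)$ are thus roots of $g$, so they lie in $B$. This makes $\eta-\del(\beta)$ a cycle in the exact subcomplex $C^\bullet(1,\dots,1;B)$, and therefore a boundary.
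\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $K=\ff(R)$.

(1) We may assume $[\eta]\neq0$. Then $\fraka\neq0$, since Frobenius is injective on~$R$. Choose $e\ge1$ with $F^e([\eta])=0$, and a nonzero $c\in R$ with $c[\eta]=0$. Then $[\eta]$ is killed by
\[
g(T)=T^q+cT\,,\qquad\text{where }q=p^e\,.
\]
Let $L$ be the splitting field over $K$ of the separable polynomials $g(T)-a$, for $a\in K$, and let $K_0\subseteq L$ be the splitting field of $g$.

The group $\Gal(K_0/K)$ is solvable, since $K_0$ is the splitting field of the binomial $T^{q-1}+c$. If $t\in L$ satisfies $g(t)\in K$, and $\sigma,\tau\in\Gal(L/K_0)$, then $\sigma(t)-t$ and $\tau(t)-t$ are roots of $g$. They lie in $K_0$, so
\begin{equation}
\label{eqn:translate}
\sigma\tau(t)\ =\ t+\big(\sigma(t)-t\big)+\big(\tau(t)-t\big)\ =\ \tau\sigma(t)\,.
\end{equation}
Such elements $t$ generate $L$. Hence $\Gal(L/K_0)$ is abelian, and $\Gal(L/K)$ is solvable.

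By Lemma~\ref{lemma:equational}, the class $[\eta]$ vanishes over the integral closure of $R$ in $L$, and hence over a module-finite $R$-subalgebra $S$ of $L$. Adjoining the conjugates of its generators, we make $S$ generically Galois. Then $\Gal(S/R)$ is a quotient of $\Gal(L/K)$, and so is solvable.

(2) Let $B$ be the integral closure of $R$ in a separable closure $L$ of $K$, and let $\calS$ be the directed family of module-finite $R$-subalgebras of $B$. It is enough to find, for each $i<\dim R$, a ring $S\in\calS$ such that $H^i_\frakm(R)\to H^i_\frakm(S)$ is zero: the generators of these finitely many rings, together with their conjugates, generate the desired extension.

Fix $i<\dim R$, and write $R$ as a quotient of a Gorenstein local ring $A$ of dimension $n$. For $S\in\calS$, consider the finitely generated $R$-module
\[
M_S=\image\big(\Ext_A^{n-i}(S,A)\to\Ext_A^{n-i}(R,A)\big)\,,
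\]
which decreases as $S$ increases. For a prime $\frakp$ of $R$, local duality over the corresponding localization of $A$ gives
\begin{equation}
\label{eqn:dual}
\big((M_S)_\frakp\big)^\vee\ \cong\ \image\big(H^j_\frakp(R_\frakp)\to H^j_\frakp(S_\frakp)\big)\,,\qquad j=i-\dim R/\frakp\,.
\end{equation}
By the case $\frakp=\frakm$, our task is to find $S$ with $M_S=0$. Since $\Spec R$ is Noetherian, we may choose $S$ for which the closed set $\Supp M_S$ is minimal.

Suppose $M_S\neq0$. Let $\frakp$ be a minimal prime of its support, and let $N$ be the image in~\eqref{eqn:dual}. Then $N$ is a nonzero $R_\frakp$-module of finite length. In particular $j\ge0$, so $\dim R/\frakp\le i<\dim R$, and $\frakp\neq0$. Moreover, $N$ is stable under $F$, being the image of a map that commutes with $F$.

Let $[\eta]\in N$. As $N$ is Noetherian, some $F^e([\eta])$ with $e\ge1$ is an $R_\frakp$-linear combination of $[\eta],\dots,F^{e-1}([\eta])$. Thus $[\eta]$ is killed by a monic additive polynomial $g$ over $R_\frakp$ of degree $p^e$. It is also killed by a nonzero element $c$ of $R_\frakp$, since $\frakp\neq0$. Replacing $g$ by $g+cT$ if necessary, we may assume that the coefficient of $T$ in $g$ is nonzero. Then $g(T)-a$ has a root in $L$ for each $a\in L$. Lemma~\ref{lemma:equational}, applied to the domain $S_\frakp$, whose integral closure in $L$ is $B_\frakp$, shows that $[\eta]$ maps to zero in $H^j_\frakp(B_\frakp)$.

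Since $N$ is finitely generated, it follows that $N$ maps to zero in $H^j_\frakp(S'_\frakp)$ for some $S'\in\calS$ containing $S$. By~\eqref{eqn:dual} we have $(M_{S'})_\frakp=0$. But then $\Supp M_{S'}\subsetneq\Supp M_S$, contrary to the choice of $S$.
\end{proof}

\section{Galois groups that are abelian}

The group in Theorem~\ref{thm:main}\,(1) can fail to be abelian in our construction only because the roots of $g$ need not lie in $K$. We are free to prescribe those roots:

\begin{proposition}
\label{prop:abelian}
In Theorem~\ref{thm:main}\,(1), one can choose $S$ so that $\Gal(S/R)$ is an elementary abelian $p$-group.
\end{proposition}

\begin{proof}
Assume $[\eta]\neq0$, so that $\fraka$ is a nonzero proper ideal. Choose $e\ge1$ with $F^e([\eta])=0$, and a nonzero $c\in\fraka$ that annihilates $[\eta],\dots,F^{e-1}([\eta])$. A nonzero nonunit of a domain is transcendental over $\FF_p$, so the group $V=\FF_pc+\dots+\FF_pc^e$ has $p^e$ elements. The polynomial
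\[
g(T)=\prod_{v\in V}(T-v)
\]
is additive. This classical fact \cite{Ore} holds because $g(T+U)-g(T)-g(U)$ has degree less than $p^e$ in $T$ and vanishes at each $T=v\in V$, and is therefore zero. As $g\equiv T^{p^e}$ modulo $c$, the polynomial $g$ kills $[\eta]$.

Now repeat the proof of Theorem~\ref{thm:main}\,(1) with this $g$. Its roots are distinct and lie in $K$, so $K_0=K$, and $\Gal(L/K)$ is abelian by~\eqref{eqn:translate}. For $\sigma$ and $t$ as in that equation, we also have
\[
\sigma^p(t)\ =\ t+p\big(\sigma(t)-t\big)\ =\ t\,.
\]
Hence every finite quotient of $\Gal(L/K)$ is an elementary abelian $p$-group.
\end{proof}

\end{document}
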